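\documentclass[10pt]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\zj}{\mathbf{0}'}

\begin{document}

\title{Computable Banach--Stone duality for compact Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, for an arbitrary compact Polish space $X$, computable presentability of the Banach space $C(X;\R)$ is equivalent to computable metrizability of $X$ up to homeomorphism. Bazhenov, Harrison-Trainor and Melnikov proved this for Stone spaces and expected it to fail in general. Only the metric of $C(X;\R)$ is needed to recover $X$.
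We then show that every compact Polish space with a low or a left-c.e.\ metrization is computably metrizable.
It follows that every low Banach space of the form $C(X;\R)$ has a computable presentation. The same statement for low$_2$ is false.
\end{abstract}

\keywords{Banach--Stone theorem, computable Banach space, computable Polish space, low degree}

\subjclass[2020]{03D78, 03D45, 46E15}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we determine which Banach spaces of continuous functions on compact Polish spaces are computably presentable. The problem belongs to the study of separable spaces by the methods of computable structure theory; see \cite{Mel13, HTMN20, HKS, DM23}. Much of the progress in this area has come from effective dualities, which match presentations of a space with presentations of an associated algebraic or analytic object. A compact space can be effectively presented in several non-equivalent senses, so part of the task is to find the sense which fits a given duality. The two main candidates are \emph{computable metrizability} and the stronger notion of \emph{effective compactness}. Both are recalled in the preliminaries.

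\

Our first result concerns the Banach--Stone theorem, by which the isometry type of $C(X;\R)$ determines a compact space $X$ up to homeomorphism. Bazhenov, Harrison-Trainor and Melnikov~\cite{BHTM} record the following question of McNicholl: if $C(X;\R)$ is computably presentable, must $X$ be homeomorphic to a computably metrized space? They gave a positive answer for Stone spaces, using the Boolean algebra of clopen sets. They left the general case open and suspected that there is a counterexample.

Later work has dealt with effective compactness. The $C^*$-algebra $C(X;\mathbb{C})$ is computably presentable exactly when $X$ has an effectively compact presentation \cite{Fox, Gelfand}. This fails for Banach spaces. Koh, Melnikov and Ng~\cite{KMN} built a compact $K\subseteq[0,1]^2$ with no effectively compact presentation such that $C(K;\R)$ is computably presentable, and an example inside $[0,1]$ was given in \cite{BBGKM}. These examples refute the version of McNicholl's question which asks for an effectively compact presentation. However, both spaces are computably metrizable, so they do not settle the version stated in \cite{BHTM}. We show that the theorem of \cite{BHTM} holds for all compact Polish spaces, and that it does not even depend on the linear structure.

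\begin{theorem}\label{thm:BS}
Let $X$ be a compact Polish space. The following are equivalent:
\begin{enumerate}
\item $X$ is homeomorphic to a computably metrized space;
\item $C(X;\R)$ has a computable Banach space presentation;
\item the metric space $C(X;\R)$ is isometric to a computably metrized space.
\end{enumerate}
\end{theorem}

In particular, the spaces with the property found in \cite{KMN, BBGKM} are exactly the computably metrizable compact spaces with no effectively compact presentation. The equivalence of (2) and (3) is not automatic, since the vector space operations need not be computable in a given computable metrization of $C[0,1]$; see \cite{Mel13, MN16}.

The implication $(1)\Rightarrow(2)$ is mentioned in \cite{BHTM}, without proof, as an observation of McNicholl. The general arguments known to us, such as the one in \cite{Fox}, use effective compactness to compute suprema. Without this assumption they give only a left-c.e.\ norm. We therefore prove this implication as well. The presentation that we build has a computable monotone Schauder basis.

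\

Our second result describes the spaces which satisfy (1). Recall that a degree $\mathbf{a}$ is low$_n$ if $\mathbf{a}^{(n)}=\mathbf{0}^{(n)}$, and low if it is low$_1$. A Stone space is computably metrizable as soon as it has a low$_4$ metrization \cite{KS00, HTMN20, HKS} or a left-c.e.\ metrization \cite{MN23}. For general compact spaces the first statement fails already for low$_3$~\cite{HKS}. The second fails for locally compact spaces~\cite{MN23}, and Problem~26 of \cite{Problems} asks whether it holds for compact ones. The next theorem gives a positive answer.

\begin{theorem}\label{thm:low}
Let $X$ be a compact Polish space, viewed up to homeomorphism. The following are equivalent:
\begin{itemize}
\item[(a)] $X$ has a computable metrization;
\item[(b)] $X$ has a left-c.e.\ metrization;
\item[(c)] $X$ has a metrization computable in a low degree;
\item[(d)] $X$ has a $\zj$-effectively compact presentation in which the isolated points are $\zj$-enumerable.
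\end{itemize}
\end{theorem}

Condition (d) is a topological counterpart of the criterion for Boolean algebras due to Downey and Jockusch~\cite{DJ94} and Knight and Stob~\cite{KS00}: a $\Delta^0_2$ algebra with a $\Delta^0_2$ atom relation has a computable copy. When there are few isolated points, the criterion becomes simpler.

\begin{corollary}\label{cor:perfect}
Let $X$ be a compact Polish space with finitely many isolated points, and let $\mathbf{a}$ be a degree. Then $X$ has an $\mathbf{a}$-computable metrization if, and only if, it has an $\mathbf{a}'$-effectively compact presentation.
\end{corollary}

Two earlier results are close to this one. Hoyrup, Kihara and Selivanov~\cite{HKS} proved that any effectively compact presentation of a perfect space relative to an oracle, joined with $\zj$, computes the jump of some metrization. Applied to a $\zj$-effectively compact presentation, their theorem gives a low metrization, whereas Corollary~\ref{cor:perfect} gives a computable one. Melnikov~\cite{Mel21} proved a jump inversion theorem of the same shape as Corollary~\ref{cor:perfect} for the Pontryagin duals of $q$-divisible torsion-free abelian groups. The corollary also shows that any effectively compact right-c.e.\ space with no computable metrization, such as the Stone space constructed in \cite{BHTM}, has infinitely many isolated points.

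\

Together, the two theorems answer the other question on Banach spaces left open in \cite{BHTM}, which asks whether low spaces of the form $C(X;\R)$ are computably presentable.

\begin{corollary}\label{cor:lowBanach}
If $X$ is a compact Polish space and $C(X;\R)$ has a low Banach space presentation, then it has a computable one. On the other hand, there is a connected compact Polish space $X$ such that $C(X;\R)$ has a low$_2$ Banach space presentation and no computable one.
\end{corollary}

\section{Preliminaries}

\subsection{Presentations of Polish spaces and Banach spaces}

All spaces are non-empty. A \emph{metrization} of a Polish space $X$ consists of a complete compatible metric $d$ and a dense sequence $(\alpha_i)_{i\in\omega}$ of \emph{special points}, possibly with repetitions. It is \emph{computable} (\emph{left-c.e.}, \emph{right-c.e.}) if the reals $d(\alpha_i,\alpha_j)$ are computable (left-c.e., right-c.e.) uniformly in $i,j$. We call $X$ \emph{computably metrizable} if it has a computable metrization. This property depends only on the homeomorphism type of $X$. A \emph{basic ball} is an open ball $B(\alpha_i,r)$ with positive rational radius.

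\begin{definition}
An \emph{$\mathbf{a}$-effectively compact presentation} of $X$ is an $\mathbf{a}$-computable metrization for which $\mathbf{a}$ can compute, given $k$, a finite cover of $X$ by basic balls of radius $2^{-k}$. We say that \emph{the isolated points are $\mathbf{a}$-enumerable} if the set of isolated points of $X$ is the union of an $\mathbf{a}$-c.e.\ family of basic balls, each containing exactly one point.
\end{definition}

In the first definition it is equivalent to ask that $\mathbf{a}$ enumerate all finite covers by basic balls; see \cite{DM23}.

A \emph{computable presentation of a Banach space} is a computable metrization, with the metric given by the norm, in which addition and multiplication by rational scalars are computable. Suppose that $(b_k)_{k\in\omega}$ has dense linear span and that the norms of the rational linear combinations of the $b_k$ are uniformly computable. Then these combinations form a computable presentation.

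All the proofs in this paper relativize.

\subsection{Two standard facts}

A \emph{rational box} in $\R^\omega$ is a set $J_0\times\dots\times J_n\times\R\times\R\times\cdots$, where the $J_i$ are open intervals with rational endpoints.

\begin{lemma}\label{lem:overt}
Let $K\subseteq\R^\omega$ be closed and non-empty. If the set of rational boxes which meet $K$ is c.e., then $K$ is computably metrizable.
\end{lemma}

\begin{proof}
Starting from any box which meets $K$, search for a sequence of boxes meeting $K$ such that the closure of each lies in the previous one, and the $n$th confines the first $n$ coordinates to intervals of length less than $2^{-n}$. Their intersection is a computable point of $K$. This gives a uniformly computable dense sequence in $K$. Use the metric $\sum_i 2^{-i}\min(1,|x_i-y_i|)$.
\end{proof}

\begin{lemma}\label{lem:distinct}
An infinite computably metrizable space has a computable metrization whose special points are pairwise distinct.
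\end{lemma}

\begin{proof}
At step $\langle j,k\rangle$, add $\alpha_j$ to the new list if the $2^{-k}$-approximations to the distances show that it differs from all points listed so far. A special point outside the closure of the final list would have been added for a large enough $k$. Hence the list is dense, and in particular infinite.
\end{proof}

\subsection{The Hilbert cube}

We equip $Q=[0,1]^\omega$ with the metric $d(x,y)=\sup_i 2^{-i}|x_i-y_i|$. A point of $Q$ is \emph{rational} if its coordinates are rational and almost all of them are zero. The distance between two rational points is a rational number that we can compute exactly. An open ball with rational centre and radius is a product of non-degenerate intervals with rational endpoints, almost all equal to $[0,1]$. In particular, it is convex. Every non-empty open subset of $Q$ contains infinitely many rational points.

We write $d_H$ for the Hausdorff distance. A compact set $Z\subseteq Q$ is \emph{$\zj$-computable} if $\zj$ can compute, given $k$, a finite set $C$ of rational points with $d_H(C,Z)<2^{-k}$. For such a $Z$, the relation $d_H(C,Z)<\delta$ between finite sets $C$ of rational points and rationals $\delta$ is $\zj$-c.e.

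\section{Banach--Stone theorem for compact spaces. Proof of Theorem~\ref{thm:BS}}

The implication $(2)\Rightarrow(3)$ is trivial. We prove $(3)\Rightarrow(1)$ and $(1)\Rightarrow(2)$.

\subsection{Proof of \texorpdfstring{$(3)\Rightarrow(1)$}{(3) implies (1)}}

Let $(f_i)_{i\in\omega}$ be dense in $C(X;\R)$, with $\|f_i-f_j\|$ uniformly computable. Subtracting $f_0$ from every term changes neither the distances nor density. So we may assume that $f_0=0$, and then the norms $\|f_i\|$ are uniformly computable too.

We read off the value of a function at a point from its distance to a tall, narrow peak. The use of peak functions goes back to Banach's proof of the classical theorem. We cannot recognize peak functions effectively, but the next lemma shows that there is no need to. For $u,v\in C(X;\R)$, put
\[
\ell_i(u,v)=\|u-v\|-\|u-f_i\|-\|v\|,\qquad r_i(u,v)=\|f_i-v\|+\|u\|-\|u-v\|.
\]

\begin{lemma}\label{lem:boxes}
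For open intervals $J_0,\dots,J_n$, the following are equivalent:
\begin{itemize}
\item[(i)] there are $x\in X$ and $\sigma\in\{-1,1\}$ such that $\sigma f_i(x)\in J_i$ for all $i\le n$;
\item[(ii)] there are special points $u,v$ such that $\ell_i(u,v)\in J_i$ and $r_i(u,v)\in J_i$ for all $i\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (ii). Choose $x$ and $\sigma$ with $\sigma(u(x)-v(x))=\|u-v\|$. Evaluate the identities
\[
f_i=(u-v)-(u-f_i)+v=(f_i-v)+u-(u-v)
\]
at $x$ and multiply by $\sigma$. We get $\ell_i(u,v)\le\sigma f_i(x)\le r_i(u,v)$, and (i) follows.

Assume (i). Fix $\epsilon>0$ such that $[\sigma f_i(x)-\epsilon,\sigma f_i(x)+\epsilon]\subseteq J_i$ for all $i\le n$, and fix $M>2\max_{i\le n}\|f_i\|$. Let $b\colon X\to[0,1]$ be continuous, with $b(x)=1$, and such that $b(y)>0$ implies $|f_i(y)-f_i(x)|<\epsilon$ for all $i\le n$. For $g=\pm f_i$ with $i\le n$ we have
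\begin{equation}\label{eq:peak}
M+g(x)\le\|Mb+g\|\le M+g(x)+\epsilon.
\end{equation}
The first inequality is witnessed at $x$. For the second, note that $Mb+g\le M+g(x)+\epsilon$ where $b>0$, that $Mb+g\le M/2$ where $b=0$, that $Mb+g\ge -M/2$ everywhere, and that $M/2\le M+g(x)$.

Put $u=\sigma Mb$ and $v=-u$. Then
\[
\ell_i(u,v)=M-\|Mb-\sigma f_i\|,\qquad r_i(u,v)=\|Mb+\sigma f_i\|-M.
\]
By \eqref{eq:peak}, both numbers are within $\epsilon$ of $\sigma f_i(x)$, so they lie in $J_i$. Since $\ell_i$ and $r_i$ are continuous, we can replace $u$ and $v$ by nearby special points.
\end{proof}

For rational intervals, condition (ii) is c.e. Thus we can enumerate the rational boxes which meet
\[
E=\{(\sigma f_i(x))_{i\in\omega} : x\in X,\ \sigma=\pm1\}.
\]
Define $\Phi\colon X\to\R^\omega$ by $\Phi(x)=(|f_i(x)|)_{i\in\omega}$. If $x\ne y$, then by density there is an $i$ with $|f_i(x)|<1/2<|f_i(y)|$. So $\Phi$ is a continuous injection, and hence a homeomorphism onto the compact set $\Phi(X)$. This set is the image of $E$ under the coordinatewise absolute value. The preimage of a rational box under the latter map is a finite union of rational boxes, which we can compute. Therefore the set of rational boxes which meet $\Phi(X)$ is c.e. By Lemma~\ref{lem:overt}, $X$ is computably metrizable. \qed

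\subsection{Proof of \texorpdfstring{$(1)\Rightarrow(2)$}{(1) implies (2)}}

If $X$ is finite, then $C(X;\R)$ is $\R^n$ with the maximum norm. Otherwise, by Lemma~\ref{lem:distinct}, it is enough to prove the following.

\begin{proposition}\label{prop:basis}
Let $X$ be a compact space with a computable metrization whose special points $x_0,x_1,\dots$ are pairwise distinct. There are $b_0,b_1,\ldots\in C(X;\R)$ such that:
\begin{itemize}
\item[(i)] the reals $b_k(x_i)$ are uniformly computable, $b_k(x_k)=1$, and $b_k(x_i)=0$ for $i<k$;
\item[(ii)] $\|f\|=\max_{i\le k}|f(x_i)|$ for every $f$ in the span of $b_0,\dots,b_k$;
\item[(iii)] the span of $\{b_k:k\in\omega\}$ is dense in $C(X;\R)$.
\end{itemize}
\end{proposition}

Indeed, (i) and (ii) make the norms of rational combinations of the $b_k$ uniformly computable. The three conditions also imply that $(b_k)$ is a monotone Schauder basis.

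\medskip

\noindent\emph{Proof idea.} If each member of a finite partition of unity takes the value $1$ somewhere, then the norm of a linear combination of its members is the largest absolute value of a coefficient. Such \emph{peaked} partitions are a classical tool of Michael and Pe{\l}czy\'nski~\cite{MP67}; see \cite{Sem82} for the bases that they produce. The vectors $\mu_s$ below form a representing matrix in the sense of Lazar and Lindenstrauss~\cite{LL71}.

The classical constructions use finer and finer nets in $X$, and we cannot compute these. Instead we build the nets greedily. When a point appears far from the current net of some level, we add it to that net and abandon all finer levels. By compactness, this happens finitely often at each level. The values already declared at special points cannot be changed, so we let these points keep their values on very small neighbourhoods. Lemma~\ref{lem:invariant} shows that the resulting errors do not accumulate.

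\medskip

Let $V$ be the space of finitely supported real sequences, with the $\ell_1$-norm $\|\cdot\|_1$ and the standard basis $e_0,e_1,\dots$. Let $\Delta_s$ be the convex hull of $e_0,\dots,e_s$. At stage $s$ we define:
\begin{itemize}
\item a map $\pi_s\colon X\to\Delta_s$ with $\pi_s(x_i)=e_i$ for all $i\le s$;
\item an integer $L_s\ge1$ such that $\pi_s$ is $L_s$-Lipschitz, and the number $r_s=2^{-s}/(6L_s)$;
\item if $s>0$, a \emph{parent} $p(s)<s$ and the vector $\mu_s=\pi_{p(s)}(x_s)\in\Delta_{p(s)}$.
\end{itemize}
The parent function makes $\omega$ into a tree with root $0$. We write $u\prec s$ if $u$ is a proper ancestor of $s$, and $u\preceq s$ if $u\prec s$ or $u=s$.

\medskip

\noindent\emph{Construction.} At stage $0$, let $\pi_0$ be constantly $e_0$, and let $L_0=1$.

At stage $s>0$, consider each $t\preceq s-1$. For every child $a<s$ of $t$, compute a rational within $r_t/2$ of $d(x_s,x_a)$. Say that $t$ \emph{covers} $s$ if one of these rationals is at most $3r_t/2$. If $t$ covers $s$, then $d(x_s,x_a)\le2r_t$ for some child $a<s$ of $t$. If it does not, then $d(x_s,x_a)>r_t$ for every such child.

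Let $p(s)$ be the least $t\preceq s-1$ which does not cover $s$. It exists because $s-1$ has no children yet. Write $t=p(s)$, and let $A_s$ be the set of all children $a\le s$ of $t$. Note that $s\in A_s$. Put $D(x)=\min_{a\in A_s}d(x,x_a)$ and
\[
w_a(x)=\max\bigl(0,\,3r_t-d(x,x_a)\bigr)\quad(a\in A_s),\qquad
w_*(x)=\min\bigl(r_t,\,\max(0,\,D(x)-2r_t)\bigr).
\]
Checking the cases $D(x)\le2r_t$, $2r_t\le D(x)\le3r_t$ and $D(x)\ge3r_t$, we see that the sum of these weights is at least $r_t$. Define
\[
\sigma_s(x)=\frac{w_*(x)\,\pi_t(x)+\sum_{a\in A_s}w_a(x)\,e_a}{w_*(x)+\sum_{a\in A_s}w_a(x)}.
\]
Next, find a rational $\rho_s>0$ such that $2\rho_s<d(x_i,x_j)$ for all $i<j\le s$, and $\rho_sL_u\le2^{-s}$ for all $u<s$. For $i\le s$ let $\beta_i(x)=\max(0,1-d(x,x_i)/\rho_s)$. At any point, at most one $\beta_i$ is non-zero. Put
\[
\pi_s(x)=\sum_{i\le s}\beta_i(x)\,e_i+\Bigl(1-\sum_{i\le s}\beta_i(x)\Bigr)\sigma_s(x).
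\]
Then $\pi_s(x)\in\Delta_s$, and $\pi_s(x_i)=e_i$ for $i\le s$. All the functions in these formulas have known bounds and known Lipschitz constants, and the denominator is at least $r_t$. Hence we can compute a Lipschitz constant $L_s$ for $\pi_s$. This ends stage $s$.

\medskip

\noindent\emph{Verification.} The function $p$ is computable, and the vectors $\pi_s(x_i)$ and $\mu_s$ are uniformly computable. Every proper ancestor $u$ of $s$ satisfies $u\preceq s-1$. By downward induction on $i$, this gives
\begin{equation}\label{eq:tree}
\text{if } u\prec s \text{ and } u<i\le s, \text{ then } u\prec i, \text{ that is, } u\preceq p(i).
\end{equation}

For each $k$, define a linear map $H_k\colon V\to V$ by recursion on $i$:
\[
H_ke_i=e_i\ \text{ if } i\le k,\qquad H_ke_i=H_k\mu_i\ \text{ if } i>k.
\]
The vectors $H_ke_i$ are uniformly computable and lie in $\Delta_k$. In particular, $H_k$ does not increase $\|\cdot\|_1$. By induction on $i$ we also have $H_kH_le_i=H_ke_i$ for $k\le l$, so $H_kH_l=H_k$.

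\begin{lemma}\label{lem:invariant}
If $u\preceq s$, then $\|H_u\pi_s(x)-\pi_u(x)\|_1\le2^{-u}-2^{-s}$ for all $x\in X$.
\end{lemma}

\begin{proof}
We use induction on $s$. The case $u=s$ is trivial, so let $u\preceq t=p(s)$. The vector $\pi_s(x)$ is a convex combination of vectors $v$ of the three kinds below. It suffices to show that $\|H_uv-\pi_u(x)\|_1\le2^{-u}-2^{-s}$ for each of them.

\emph{Case 1: $v=\pi_t(x)$.} The inductive hypothesis gives the bound $2^{-u}-2^{-t}$.

\emph{Case 2: $v=e_a$, where $a\in A_s$ and $d(x,x_a)<3r_t$.} Since $a>u$ and $p(a)=t$, we have $H_ue_a=H_u\pi_t(x_a)$. This vector is within $3r_tL_t=2^{-t-1}$ of $H_u\pi_t(x)$. By Case~1 we get the bound $2^{-u}-2^{-t-1}$, and $t+1\le s$.

\emph{Case 3: $v=e_i$, where $i\le s$ and $d(x,x_i)<\rho_s$.} If $i\le u$, then $H_ue_i=e_i=\pi_u(x_i)$. If $i>u$, then $H_ue_i=H_u\pi_{p(i)}(x_i)$, and by \eqref{eq:tree} the inductive hypothesis applies to $u\preceq p(i)\le s-1$. In either case
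\[
\|H_ue_i-\pi_u(x_i)\|_1\le2^{-u}-2^{-s+1}.
\]
It remains to add $\|\pi_u(x_i)-\pi_u(x)\|_1\le L_u\rho_s\le2^{-s}$.
\end{proof}

\begin{lemma}\label{lem:path}
There is a sequence $0=t_0\prec t_1\prec\cdots$ with the following property. For all $n$ and all $x\in X$, if the $i$th coordinate of $\pi_{t_{n+1}}(x)$ is non-zero, then $d(x,x_i)\le2^{-t_n}$.
\end{lemma}

\begin{proof}
If $a\ne a'$ are children of $t$, then $d(x_a,x_{a'})>r_t$. Since $X$ is compact, every $t$ has finitely many children.

We define $t_n$ so that $t_n\preceq s$ for all $s\ge t_n$. This holds for $t_0=0$. Given such a $t_n$, the number $t_n+1$ is a child of $t_n$. Let $t_{n+1}$ be the largest child of $t_n$. Suppose that $s>t_{n+1}$ and, inductively, that $t_{n+1}\preceq s-1$. Then $t_n\preceq p(s)\preceq s-1$ and $p(s)\ne t_n$. Hence $t_{n+1}\preceq p(s)\prec s$, as required. Moreover, the minimality of $p(s)$ shows that $t_n$ covers every $s>t_{n+1}$.

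Now consider stage $s=t_{n+1}$, with $t=t_n$. The set $A_s$ consists of all children of $t$, so $D(x_i)\le2r_t$ for all $i>s$. If $x=x_i$ with $i\le s$, then $\pi_s(x)=e_i$ and there is nothing to prove. Any other $x$ lies in the closure of $\{x_i:i>s\}$. Therefore $D(x)\le2r_t$, and so $w_*(x)=0$. Thus $\pi_s(x)$ is a convex combination of vectors $e_i$ with $d(x,x_i)<\max(3r_t,\rho_s)\le2^{-t}$.
\end{proof}

Fix $k$. If $k\le t_n$ and $n\le m$, then by Lemma~\ref{lem:invariant},
\[
\|H_k\pi_{t_m}(x)-H_k\pi_{t_n}(x)\|_1=\bigl\|H_k\bigl(H_{t_n}\pi_{t_m}(x)-\pi_{t_n}(x)\bigr)\bigr\|_1\le2^{-t_n}.
\]
Hence the maps $H_k\pi_{t_m}$ converge uniformly, as $m\to\infty$, to a continuous map $\theta_k\colon X\to\Delta_k$. Passing to the limit, we obtain
\begin{equation}\label{eq:theta}
\theta_k(x_i)=H_ke_i,\qquad \theta_k=H_k\theta_{k+1},\qquad \|\theta_{t_n}(x)-\pi_{t_n}(x)\|_1\le2^{-t_n}.
\end{equation}
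The sequence $(t_n)$ need not be computable. Nevertheless, the first equation shows that the vectors $\theta_k(x_i)$ are uniformly computable.

Let $\theta_{k,0},\dots,\theta_{k,k}$ be the coordinates of $\theta_k$, and let $E_k\subseteq C(X;\R)$ be their span. These functions form a partition of unity, and $\theta_k(x_i)=e_i$ for $i\le k$. So for $f=\sum_{i\le k}c_i\theta_{k,i}$ we have $f(x_i)=c_i$ for $i\le k$, and $\|f\|=\max_{i\le k}|c_i|$. In particular, $\dim E_k=k+1$. By the second equation in \eqref{eq:theta}, $E_k\subseteq E_{k+1}$.

Put $b_k=\theta_{k,k}$. Then (i) holds. It follows that $b_0,\dots,b_k$ are linearly independent, so they span $E_k$. This gives (ii).

For (iii), take $f\in C(X;\R)$, let $s=t_{n+1}$, and let $g=\sum_{i\le s}f(x_i)\theta_{s,i}\in E_s$. By \eqref{eq:theta} and Lemma~\ref{lem:path},
\[
\|f-g\|\le2^{-s}\|f\|+\sup\{|f(x)-f(y)|:d(x,y)\le2^{-t_n}\}.
\]
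Since $f$ is uniformly continuous, the right-hand side tends to $0$ as $n\to\infty$. This proves Proposition~\ref{prop:basis} and Theorem~\ref{thm:BS}. \qed

\section{Low and left-c.e.\ compact spaces. Proof of Theorem~\ref{thm:low}}

Clearly (a) implies both (b) and (c). We first check that each of these implies (d). We then prove a strong form of (d)$\Rightarrow$(a) for perfect spaces, and finally we reduce the general case to the perfect one.

\subsection{Proof of \texorpdfstring{(b)$\Rightarrow$(d) and (c)$\Rightarrow$(d)}{(b) implies (d) and (c) implies (d)}}

Both implications follow from the next lemma, with $\mathbf{a}=\mathbf{0}$ for (b) and with $\mathbf{a}$ low for (c). For $\mathbf{a}$-computable metrizations the lemma is known; see \cite{HKS}.

\begin{lemma}\label{lem:jump}
Suppose that a metrization of a compact space $X$ is left-c.e.\ relative to $\mathbf{a}$. Then it is an $\mathbf{a}'$-effectively compact presentation in which the isolated points are $\mathbf{a}'$-enumerable.
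\end{lemma}

\begin{proof}
For rational $q$, the relation $d(\alpha_i,\alpha_j)\le q$ is $\Pi^0_1(\mathbf{a})$. So the metric is $\mathbf{a}'$-computable. For a finite $F\subseteq\omega$ and a rational $r>0$, the statement $\forall j\,\exists k\in F\ d(\alpha_k,\alpha_j)\le r$ is also $\Pi^0_1(\mathbf{a})$. Given $r$, the oracle $\mathbf{a}'$ can find such an $F$, and then the balls $B(\alpha_k,2r)$, $k\in F$, cover $X$.

Enumerate $B(\alpha_i,r)$ whenever there is a finite, possibly empty, set $F$ such that
\[
\forall k\in F\ \ d(\alpha_i,\alpha_k)>2r\qquad\text{and}\qquad
\forall j\ \bigl[\,d(\alpha_i,\alpha_j)\le0\ \vee\ \exists k\in F\ d(\alpha_k,\alpha_j)\le r\,\bigr].
\]
Given $i$, $r$ and $F$, the oracle $\mathbf{a}'$ decides this condition. If it holds, then $\alpha_i$ is the only special point in the ball, and hence the only point. Conversely, an isolated point is equal to some $\alpha_i$. Choose $r$ so that all other points are at distance more than $2r$ from it. Then take for $F$ the indices of a finite $r$-dense set of special points of the clopen set $X\setminus\{\alpha_i\}$.
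\end{proof}

\subsection{Perfect spaces}

\begin{proposition}\label{prop:perfect}
Let $Z\subseteq Q$ be a $\zj$-computable compact set without isolated points. There are a computable sequence $(y_i)_{i\in\omega}$ of rational points of $Q$, with closure $Y$, and a homeomorphism $\varphi\colon Y\to Z$. Moreover, given a rational $\epsilon>0$, the oracle $\zj$ can find an index of a computable sequence $(q_i)_{i\in\omega}$ of rational points such that $d(q_i,\varphi(y_i))<\epsilon$ for all $i$.
\end{proposition}

\noindent\emph{Proof idea.} We guess at better and better finite approximations to $Z$, and we enumerate their images under embeddings $h_n\colon Q\to Q$. Points enumerated under a wrong guess cannot be withdrawn, so the next embedding has to absorb them. Doing this directly would make the modulus of continuity of the embedding depend on the number of mistakes. We therefore absorb the points in two steps. The first step does not depend on the mistakes. It spreads $Z$ almost densely over the whole region where mistakes can occur, which is possible because $Z$ is perfect. The second step depends on the mistakes, but it moves points so little that its modulus of continuity does not matter.

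\medskip

Call a map $g\colon Q\to Q$ \emph{tame} if it is injective and Lipschitz, and it computably maps rational points to rational points. We code a tame map by a program for its action on rational points together with an integer Lipschitz constant $L\ge1$. Tame maps are effectively closed under composition.

A \emph{net} is a pair $(C,\delta)$, where $C$ is a non-empty finite set of rational points and $\delta\in(0,1]$ is rational. Its \emph{region} is $O=\bigcup_{c\in C}B(c,\delta)$. The net is \emph{correct} if $d_H(C,Z)<\delta$.

\begin{definition}
A \emph{move} in a net $(C,\delta)$ consists of a rational $\rho>0$ and a non-empty finite list of triples $(a_j,b_j,c_j)$ of rational points such that:
\begin{itemize}
\item[(M1)] $c_j\in C$, $\ d(a_j,c_j)+\rho<\delta$, and $d(b_j,c_j)<\delta$;
\item[(M2)] $d(a_j,a_l)>2\rho$ and $b_j\ne b_l$ whenever $j\ne l$.
\end{itemize}
\end{definition}

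\begin{lemma}\label{lem:move}
Given a move in a net with region $O$, we can compute a tame $(5/\rho)$-Lipschitz map $g$ such that $g(a_j)=b_j$ for all $j$, $\ g(O)\subseteq O$, and
\[
d(g(x),x)\le\rho+\max_jd(a_j,b_j)\quad\text{for all }x\in Q.
\]
\end{lemma}

\begin{proof}
Note that $\rho<\delta\le1$. Choose $M$ such that $2^{-M}<\rho$ and all coordinates of the $b_j$ with index at least $M$ are zero. Let $\beta_j(x)=\max(0,1-d(x,a_j)/\rho)$. By (M2), at most one $\beta_j$ is non-zero at any point. Put
\[
G(x)=x+\sum_j\beta_j(x)(b_j-x),\qquad \tau(x)=\min_jd(x,a_j),
\]
\[
g(x)=\bigl(G(x)_0,\dots,G(x)_{M-1},\ \tau(x),\ \tau(x)x_0,\ \tau(x)x_1,\ \dots\bigr).
\]
Then $g$ computably maps rational points to rational points, and $g(a_j)=b_j$. If $\tau(x)>0$, then $x$ can be recovered from the coordinates of $g(x)$ with index at least $M$. If $\tau(x)=0$, then $x$ is one of the $a_j$, and these have distinct images. So $g$ is injective.

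Each map $x\mapsto\beta_j(x)(b_j-x)$ is $(1+1/\rho)$-Lipschitz for the norm $\sup_i2^{-i}|v_i|$. At most two of these maps contribute to $G(x)-G(y)$. Hence $G$ has Lipschitz constant $1+4/\rho\le5/\rho$. For the remaining coordinates of $g$, we have $|\tau(x)-\tau(y)|\le d(x,y)$ and
\[
2^{-M-1-i}|\tau(x)x_i-\tau(y)y_i|\le2^{-M-1-i}(1+2^i)\,d(x,y)\le d(x,y).
\]
So $g$ is $(5/\rho)$-Lipschitz.

If $G(x)\ne x$, then $d(x,a_j)<\rho$ for some $j$, and $G(x)$ lies on the segment from $x$ to $b_j$. By (M1), this segment lies in $B(c_j,\delta)$. Its length is at most $\rho+d(a_j,b_j)$. So the last two claims of the lemma hold for $G$. They hold for $g$ as well, because $d(g(x),y)\le\max(d(G(x),y),2^{-M})$ for every $y\in Q$, and $2^{-M}<\rho<\delta$.
\end{proof}

A \emph{state} is a tuple $S=(n,C,\delta,h)$, where $n\in\omega$, $(C,\delta)$ is a net, and $h$ is a tame map with Lipschitz constant $L$. It is \emph{correct} if its net is correct. Put
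\[
\eta=\eta(S)=\min(\delta,\,2^{-n}/L).
\]
From $S$ we compute a finite list of \emph{targets} $(b_j,c_j)$. Here $c_j\in C$, the $b_j\in B(c_j,\delta)$ are pairwise distinct rational points, and
\begin{equation}\label{eq:targets}
\text{for all } c\in C \text{ and } q\in B(c,\delta) \text{ there is a } j \text{ with } c_j=c \text{ and } d(q,b_j)<\eta.
\end{equation}
To obtain the targets, take a fine rational grid in each ball, and perturb the grids slightly to make them disjoint.

\begin{definition}
A \emph{guess} for $S$ consists of a rational $\rho$, a rational point $a_j$ for each target, and a net $(C',\delta')$, such that:
\begin{itemize}
\item[(G1)] $\rho$ and the triples $(a_j,b_j,c_j)$ form a move in $(C,\delta)$;
\item[(G2)] every $a_j$ belongs to $C'$, and $\delta'\le\rho\eta/5$;
\item[(G3)] for every $c'\in C'$ there is a $c\in C$ with $d(c',c)+\delta'<\delta$.
\end{itemize}
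The guess is \emph{correct} if $(C',\delta')$ is correct.
\end{definition}

Being a guess for $S$ is decidable. By (G3), the region of $(C',\delta')$ is contained in that of $(C,\delta)$. Since $\rho<\delta$ and $\eta\le1$, we also have $\delta'\le\delta/2$.

\begin{lemma}\label{lem:guess}
Every correct state has a correct guess.
\end{lemma}

\begin{proof}
Each ball $B(c_j,\delta)$ meets $Z$. The intersection is infinite, since $Z$ has no isolated points. So we can choose pairwise distinct points $z_j\in Z\cap B(c_j,\delta)$. Choose a rational $\rho>0$ such that $d(z_j,c_j)+\rho<\delta$ for all $j$, and $d(z_j,z_l)>2\rho$ for $j\ne l$. Then choose a positive rational $\delta'\le\rho\eta/5$ with $d_H(C,Z)+2\delta'<\delta$. Take rational points $a_j$ with $d(a_j,z_j)<\delta'$, so close to the $z_j$ that (G1) holds. Extend the set of the $a_j$ to a finite set $C'$ of rational points with $d_H(C',Z)<\delta'$. Then (G2) holds, and (G3) follows from the triangle inequality.
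\end{proof}

Correctness is $\zj$-c.e., so $\zj$ can find a correct guess for any correct state. By the Limit Lemma, there is a total computable function $\gamma$ such that, for every correct state $S$, the limit $\lim_s\gamma(S,s)$ exists and is a correct guess for $S$.

\medskip

\noindent\emph{Construction.} At each stage we have a finite sequence of states $S_n=(n,C_n,\delta_n,h_n)$, $n\le m$. We write $O_n$ for the region of $(C_n,\delta_n)$, and $\eta_n$ for $\eta(S_n)$. For each $n<m$, some guess for $S_n$ is \emph{in use}. We have also enumerated finitely many points $y_i$, and we maintain the following condition:
\begin{equation}\label{eq:maintain}
\text{for all } n\le m, \text{ every enumerated point equals } h_n(q) \text{ for some rational } q\in O_n.
\end{equation}

Begin with $m=0$, $y_0=(\frac12,0,0,\dots)$, $C_0=\{y_0\}$, $\delta_0=1$ and $h_0=\mathrm{id}$. Every point of $Q$ is within $1/2$ of $y_0$, so $S_0$ is correct.

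At stage $s$, look for the least $n\le m$ such that $\gamma(S_n,s)$ is a guess for $S_n$, and either $n=m$ or this guess differs from the one in use for $S_n$. If there is no such $n$, do nothing. Otherwise, discard $S_{n+1},\dots,S_m$ and their guesses, and put $\gamma(S_n,s)$ in use for $S_n$. Let $(C_{n+1},\delta_{n+1})$ be the net of this guess. Then proceed as follows.

\emph{Step 1.} Let $g$ be the map which Lemma~\ref{lem:move} gives for the move in (G1).

\emph{Step 2.} Let $q^0,\dots,q^k\in O_n$ be the distinct $h_n$-preimages of the points enumerated so far. By \eqref{eq:maintain} they are rational, so we can find them by search. For each $l\le k$, choose $c^l\in C_n$ with $q^l\in B(c^l,\delta_n)$, and consider the open set
\[
\{u\in O_{n+1}\ :\ g(u)\in B(c^l,\delta_n)\ \text{ and }\ d(g(u),q^l)<\eta_n\}.
\]
By \eqref{eq:targets} and (G2), it contains one of the $a_j$. So we can find a rational point $u^l$ in it, in such a way that $u^0,\dots,u^k$ are distinct. The triples $(g(u^l),q^l,c^l)$, together with a small enough rational $\rho'\le\eta_n$, form a move in $(C_n,\delta_n)$. Let $g'$ be the map which Lemma~\ref{lem:move} gives for this move.

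\emph{Step 3.} Put $\kappa_n=g'\circ g$ and $h_{n+1}=h_n\circ\kappa_n$. This defines $S_{n+1}$. Set $m=n+1$ and enumerate the points of $h_{n+1}(C_{n+1})$.

\medskip

\noindent\emph{Verification.} Condition \eqref{eq:maintain} is preserved. At the new level $n+1$ it holds because $\kappa_n(u^l)=q^l$. At the lower levels it holds for the new points because each $\kappa_j$ preserves rational points and $\kappa_j(O_{j+1})\subseteq\kappa_j(O_j)\subseteq O_j$.

\begin{lemma}\label{lem:estimates}
Whenever $S_{n+1}$ is defined, we have for all $x,x'\in Q$:
\[
d(\kappa_n(x),x)\le5\delta_n,\qquad
d(h_{n+1}(x),h_{n+1}(x'))\le2^{-n}\Bigl(4+\frac{d(x,x')}{\delta_{n+1}}\Bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:move}, $g$ moves points by at most $3\delta_n$, and $g'$ moves points by at most $2\eta_n\le2\delta_n$. This gives the first inequality. By (G2), $g$ has Lipschitz constant $5/\rho\le\eta_n/\delta_{n+1}$. Hence
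\[
d(\kappa_n(x),\kappa_n(x'))\le4\eta_n+d(g(x),g(x'))\le\eta_n\bigl(4+d(x,x')/\delta_{n+1}\bigr).
\]
Now apply $h_n$, whose Lipschitz constant is at most $2^{-n}/\eta_n$.
\end{proof}

The state $S_0$ is correct and is never discarded. Suppose that $S_n$ is correct and is never discarded after some stage. From then on no smaller level acts, and $\gamma(S_n,s)$ settles on a correct guess. This guess is eventually in use forever. So some correct $S_{n+1}$ is defined and never discarded. By induction, every level reaches a final state, and this state is correct. The oracle $\zj$ can find it by asking whether the current $S_n$ is ever discarded. From now on, all notation refers to the final states. Note that $\delta_{n+1}\le\delta_n/2$.

Let $Y$ be the closure of $\{y_i:i\in\omega\}$. By \eqref{eq:maintain} and compactness, $Y\subseteq h_n(\overline{O_n})$ for every $n$. Since $h_n$ is an embedding, the map
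\[
\varphi_n=h_n^{-1}\!\upharpoonright Y\colon\ Y\to\overline{O_n}
\]
is continuous. We have $\varphi_n=\kappa_n\circ\varphi_{n+1}$. By Lemma~\ref{lem:estimates}, the $\varphi_n$ converge uniformly to a continuous map $\varphi\colon Y\to Q$, and
\begin{equation}\label{eq:phi}
d(\varphi(y),\varphi_n(y))\le10\,\delta_n\quad\text{for all } y\in Y.
\end{equation}

Since $C_n\subseteq\varphi_n(Y)\subseteq\overline{O_n}$ and $S_n$ is correct, $d_H(\varphi_n(Y),Z)\le2\delta_n$. So $d_H(\varphi(Y),Z)\le12\delta_n$ for all $n$. Both sets are compact, and therefore $\varphi(Y)=Z$.

Suppose that $\varphi(y)=\varphi(y')$. By \eqref{eq:phi}, $d(\varphi_{n+1}(y),\varphi_{n+1}(y'))\le20\delta_{n+1}$. Applying $h_{n+1}$ and Lemma~\ref{lem:estimates}, we get $d(y,y')\le24\cdot2^{-n}$ for all $n$. So $y=y'$. Thus $\varphi$ is a continuous bijection between compact metric spaces, and hence a homeomorphism.

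Finally, given $\epsilon$, use $\zj$ to find a final state $S_n$ with $10\delta_n<\epsilon$. By \eqref{eq:maintain}, the points $q_i=h_n^{-1}(y_i)$ are rational, and we can compute them from a code of $h_n$ by search. By \eqref{eq:phi}, they are as required. This proves Proposition~\ref{prop:perfect}. \qed

\subsection{Proof of \texorpdfstring{(d)$\Rightarrow$(a)}{(d) implies (a)}}

We replace every isolated point by a short arc, apply Proposition~\ref{prop:perfect}, and then keep only finitely many points of each arc. At the end we show that replacing isolated points by finite sets does no harm. This last step plays the role that the Remmel--Vaught theorem plays for Boolean algebras in \cite{DJ94}.

Fix a presentation $(d_X,(\alpha_i)_{i\in\omega})$ of $X$ as in (d). The map
\[
\iota(x)=\bigl(\min(1,d_X(x,\alpha_i))\bigr)_{i\in\omega}
\]
is a $1$-Lipschitz embedding of $X$ into $Q$. The points $\iota(\alpha_j)$ are uniformly $\zj$-computable. Since $\zj$ computes finite $2^{-k}$-dense sets of special points, the compact set $\iota(X)$ is $\zj$-computable.

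The oracle $\zj$ can decide whether two one-point balls $B(\alpha_i,r)$ and $B(\alpha_j,r')$ are equal, because $d_X(\alpha_i,\alpha_j)$ is either $0$ or at least $r$. So $\zj$ can enumerate the isolated points without repetition, at most one per step. Let $P$ be the $\zj$-computable set of steps at which a point is enumerated. For $n\in P$ we obtain, $\zj$-computably, an index $i_n$ and a rational $r_n\in(0,1]$ such that $B(\alpha_{i_n},r_n)=\{\alpha_{i_n}\}$.

Identify $[0,1]\times Q$ with $Q$ by writing the first factor as coordinate $0$. Put
\[
I_n=[0,2^{-n}]\times\{\iota(\alpha_{i_n})\}\quad(n\in P),\qquad
Z=\bigl(\{0\}\times\iota(X)\bigr)\cup\bigcup_{n\in P}I_n.
\]
The set $Z$ is compact and has no isolated points. It is $\zj$-computable, since omitting the arcs with $n>k$ changes it by less than $2^{-k}$ in the Hausdorff distance. Coordinate $i_n+1$ is equal to $0$ on $I_n$ and is at least $r_n$ on $Z\setminus I_n$. In particular, the $I_n$ are pairwise disjoint clopen subsets of $Z$. Let $Z_0=Z\setminus\bigcup_{n\in P}I_n$. This is the copy of the set of non-isolated points of $X$.

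Apply Proposition~\ref{prop:perfect} to $Z$ to obtain $(y_i)_{i\in\omega}$ and $\varphi$. Put $U_n=\{i:\varphi(y_i)\in I_n\}$ for $n\in P$, and $U_n=\emptyset$ for $n\notin P$. These sets are pairwise disjoint. For $n\in P$ the set $U_n$ is non-empty, since $I_n$ is open in $Z$.

\begin{lemma}\label{lem:thin}
There is a c.e.\ set $W\supseteq\omega\setminus\bigcup_nU_n$ such that $W\cap U_n$ is finite and non-empty for every $n\in P$.
\end{lemma}

\begin{proof}
For $n\in P$, apply the last part of Proposition~\ref{prop:perfect} with $\epsilon=2^{-i_n-2}r_n$. Then $i\in U_n$ if, and only if, coordinate $i_n+1$ of $q_i$ is less than $r_n/2$. So each $U_n$ is computable, and $\zj$ can find an index of its characteristic function uniformly in $n$. The same is true of the set $U_n^-$ obtained from $U_n$ by removing its least element, if there is one. By the Limit Lemma, there is a computable function $e$ such that $\lim_se(n,s)$ is an index of the characteristic function of $U_n^-$. Let
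\[
W=\{i\ :\ \exists s\ge i\ \ \forall n\le i\ \ (\text{program } e(n,s) \text{ halts on input } i \text{ with output } 0)\}.
\]
This set is c.e. It contains every $i\notin\bigcup_nU_n^-$, and in particular the least element of each non-empty $U_n$. If $e(n,s)$ is constant for $s\ge s_n$, then no $i\in U_n^-$ with $i\ge\max(n,s_n)$ belongs to $W$.
\end{proof}

Let $Z^*$ be the closure of $\{\varphi(y_i):i\in W\}$. It is homeomorphic to the closure of $\{y_i:i\in W\}$, so it is computably metrizable. For $n\in P$, the set $F_n=Z^*\cap I_n$ is finite and non-empty.

We claim that $Z_0\subseteq Z^*$. A point $z\in Z_0$ is the limit of a sequence of points of the form $\varphi(y_i)$. Each term either belongs to $Z^*$, or lies in some $I_n$ and so is within $2^{-n}$ of $Z^*$. Each $I_n$ is closed and does not contain $z$, so it contains only finitely many of the terms. Hence the distance from $z$ to $Z^*$ is $0$, which proves the claim. We conclude that
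\[
Z^*=Z_0\cup F\quad\text{and}\quad X\cong Z_0\cup D,\qquad\text{where } F=\bigcup_{n\in P}F_n,\quad D=\{(0,\iota(\alpha_{i_n})):n\in P\}.
\]

Suppose that $P$ is finite. Then we remove finitely many elements from $W$ so that each $F_n$ becomes a single point. After this change $Z^*\cong X$.

Suppose that $P$ is infinite. The $I_n$ are clopen in $Z$, their diameters tend to $0$, and each meets both $D$ and $F$ in a finite non-empty set. So $D$ and $F$ have the same set $\Lambda$ of accumulation points, and $\Lambda$ is a non-empty compact subset of $Z_0$. By compactness, for each $\epsilon>0$ only finitely many points of $D\cup F$ are at distance at least $\epsilon$ from $\Lambda$.

We now use a classical back-and-forth argument to build a bijection $\psi\colon D\to F$. Fix enumerations of $D$ and $F$. At step $j$, take the first unmatched point $x$ of $D$ if $j$ is even, and of $F$ if $j$ is odd. Match it with an unmatched point $x'$ of the other set such that
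\[
d(x,x')<d(x,\Lambda)+2^{-j}.
\]
Such an $x'$ exists, because a point of $\Lambda$ nearest to $x$ is an accumulation point of the other set. The distances between matched points tend to $0$ as $j\to\infty$.

Extend $\psi$ by the identity on $Z_0$. The resulting bijection $Z_0\cup D\to Z_0\cup F$ is continuous at the points of $D$, since they are isolated. If points $x_k\in D$ converge to $z\in Z_0$, then each point of $D$ occurs only finitely often in the sequence. So $d(x_k,\psi(x_k))\to0$, and $\psi(x_k)\to z$. Thus $\psi$ is a continuous bijection between compact metric spaces, and again $X\cong Z^*$. This proves Theorem~\ref{thm:low}. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:perfect}]
A finite set of isolated points is enumerable in every presentation. So the corollary is the equivalence of (a) and (d) in Theorem~\ref{thm:low}, relativized to $\mathbf{a}$.
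\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lowBanach}]
Suppose that $C(X;\R)$ has a presentation computable in a low degree. By Theorem~\ref{thm:BS} relativized to this degree, $X$ has a low metrization. By Theorem~\ref{thm:low}, it has a computable one. By Theorem~\ref{thm:BS} again, $C(X;\R)$ has a computable Banach space presentation.

For the example we use a result of Lupini, Melnikov and Nies~\cite{LMN23}, in the form stated in the introduction of \cite{HKS}. Let $p_i$ be the $i$th prime. For a non-empty $A\subseteq\omega$, let $X_A$ be the Pontryagin dual of the subgroup of $\mathbb{Q}$ generated by $\{1/p_i:i\in A\}$. Then $X_A$ has an $\mathbf{a}$-effectively compact presentation if, and only if, $A$ is c.e.\ in $\mathbf{a}$.

The space $X_A$ is connected and has more than one point, so it has no isolated points. By Corollary~\ref{cor:perfect} and Theorem~\ref{thm:BS}, $C(X_A;\R)$ has an $\mathbf{a}$-computable Banach space presentation if, and only if, $A$ is c.e.\ in $\mathbf{a}'$. (The spaces of \cite{Mel21} could also be used here.) Let $B$ be a c.e.\ set which is low$_2$ and not low; such a set exists by the Sacks Jump Theorem~\cite{Soare}. Put $A=\omega\setminus B'$. Then $A$ is c.e.\ in $B'$. It is not c.e.\ in $\zj$, because $B'$ is c.e.\ in $\zj$ and is not computable in $\zj$. Hence $C(X_A;\R)$ has a $B$-computable presentation and no computable one.
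\end{proof}

\end{document}
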